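\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FK}{\mathfrak{K}}
\newcommand{\opp}{\mathsf{opp}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
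\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nilpotent kernels and the Grothendieck ring of DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the class of a smooth and proper nonnegatively graded DG-algebra with the class of
its weight zero part in the Grothendieck ring of DG-categories. We show that, over any field,
their difference annihilates every class with trivial noncommutative motive. In particular it
has square zero, so the noncommutative Bia{\l}ynicki-Birula formula holds for every motivic
measure with values in a reduced ring. This applies to all positively graded split
finite-dimensional algebras of finite global dimension. The main step is to show that the class
of the tensor algebra of a nilpotent kernel depends only on the class of the kernel in a suitable
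Grothendieck group. We prove that the difference itself vanishes for two families of square-zero
kernels. Whether it always vanishes is left open.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck ring of DG-categories was introduced by Bondal, Larsen and Lunts~\cite{BLL}.
We use its version $\Gamma$ generated by the classes $[A]$ of smooth and proper DG-algebras.
The relations come from semiorthogonal decompositions of the categories $\Perf(A)$, and the
multiplication comes from the tensor product. A ring homomorphism out of $\Gamma$ is called a
{\em motivic measure}. One example sends a category to the class of its noncommutative
motive~\cite{Ta}, and we denote its kernel by $\FK \subset \Gamma$. It is hard to decide whether
a given element of $\FK$ is zero. An isomorphism of motives is only an identity between classes
of bimodules, whereas a relation in $\Gamma$ has to be produced by actual decompositions.

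The simplest elements of $\FK$ come from finite-dimensional algebras. If $A$ has finite global
dimension and its semisimple quotient is $\kk^n$, then $[A] - n \in \FK$ by an argument of
Keller~\cite{Ke}. If $\Perf(A)$ has a full exceptional collection, then $[A] = n$.
But such a collection need not exist, even for monomial algebras with two simple
modules~\cite{Ha}, and Orlov~\cite{O2} constructed families of algebras with no exceptional
objects at all. The category $\Perf(A)$ is always a component of a category with a full
exceptional collection~\cite{O1}, but this does not compute $[A]$, because the class of the
other component is unknown.

In this paper we consider the situation where the isomorphism of motives is explained by a grading.
Let $A = \bigoplus_{i \ge 0} A_i$ be a smooth and proper DG-algebra with an additional grading,
which we call the weight. The problem is whether
\begin{equation}\label{bb}
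[A] = [A_0].
\end{equation}
This is a noncommutative form of the Bia{\l}ynicki-Birula decomposition. Indeed, in characteristic
zero it follows from~\cite{BB} and~\cite{BLL} that a smooth projective variety with an action of
the multiplicative group has the same class in $\Gamma$ as its fixed locus.

Our main result (Theorem~\ref{main}) is that over an arbitrary field
$$
([A] - [A_0]) \cdot \FK = 0,
\qquad\text{and in particular}\qquad
([A] - [A_0])^2 = 0.
$$
So~\eqref{bb} holds for every motivic measure with values in a reduced ring, whether or not this
measure factors through motives. For instance, every such measure takes the value $n$ on every
finite-dimensional Koszul algebra of finite global dimension with $A_0 = \kk^n$.
We should say at once that this falls short of~\eqref{bb} in $\Gamma$ itself. We prove the exact
equality only in the cases listed below.

The proof is carried out in terms of kernels. Let $X$ be a perfect bimodule over a smooth and proper
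DG-algebra $B$, some derived tensor power of which vanishes. Then the tensor algebra $T_B(X)$ is
smooth and proper, and we define the {\em defect}
$$
\delta(X) = [T_B(X)] - [B] \in \Gamma.
$$
We show that $[A] - [A_0]$ is always a defect. The defect has the trace property
$\delta(YZ) = \delta(ZY)$, which comes from two different semiorthogonal decompositions of one
category. We use a compactness argument to factor kernels as $YZ$ in such a way that $ZY$ has a
smaller index of nilpotency. The factorization exists only up to a direct summand, and we deal with
this by Thomason's theorem on dense subcategories. The outcome is that $\delta(X)$ depends only on
the class of $X$ in the Grothendieck group of any nilpotent category of kernels containing it.
This allows us to replace kernels by their classes, and so to pass to motives.

We also show that the defect is zero for every kernel of square zero over a hereditary algebra
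over an algebraically closed field. The corresponding category $\Perf(T_B(X))$ is then the orthogonal
to an exceptional collection in a category with a full exceptional collection. In characteristic
zero the defect also vanishes for kernels on a smooth projective variety which are supported on a
product of two disjoint closed subsets.

Several constructions below have known prototypes. The passage from $YZ$ to $ZY$ is the strong shift
equivalence of Williams~\cite{Wi}, and the reduction from graded algebras to nilpotent kernels is a
categorical form of Higman's linearization~\cite{Hi}. The matrix algebra used for it is similar to the
Auslander algebras of~\cite{KL} and~\cite{O1}. Thomason's theorem was used as a finiteness obstruction
for DG-categories by Efimov~\cite{E}. The example of Bondal and Kuznetsov~\cite{Ku} shows that a
nonzero category without exceptional objects can have an integer class in $\Gamma$.

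\medskip

Here is the plan. Section~\ref{prelim} fixes the notation and recalls the facts we use.
In Section~\ref{defect} we define the defect and prove the trace property.
In Section~\ref{factor} we construct factorizations of kernels, and in Section~\ref{invariance}
we deduce the invariance of the defect. Section~\ref{graded} treats graded algebras and contains
the main theorem. In Section~\ref{examples} we give the cases of exact equality, and in
Section~\ref{problem} we discuss what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We work over an arbitrary field $\kk$. Modules are right DG-modules unless stated otherwise.
A DG-algebra is called {\sf saturated} if its total cohomology is finite-dimensional and it is
perfect as a bimodule over itself. We use the following standard facts, for which
see~\cite{LS} and~\cite[Section~1]{O2}. Opposites, finite products and tensor products of saturated
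DG-algebras are saturated. A module over a saturated DG-algebra is perfect if and only if its total
cohomology is finite-dimensional. A triangular matrix DG-algebra with finite-dimensional total
cohomology is saturated if its diagonal entries are.

For saturated $A$ and $B$ we denote by $\CK(A,B)$ the triangulated category of perfect
$A$-$B$-bimodules, and call its objects {\sf kernels}. The {\sf convolution} of $X \in \CK(A,B)$ and
$Y \in \CK(B,C)$ is
$$
XY = X \otimes^{\mathbb{L}}_B Y \in \CK(A,C).
$$
The diagonal bimodule of $A$ is denoted by $A$, and $\otimes$ without a subscript is the tensor
product over $\kk$. We write $\thick(M)$ for the smallest triangulated subcategory which contains $M$
and is closed under direct summands. All subcategories are strictly full.

\subsection{The Grothendieck ring}

The group $\Gamma$ is generated by symbols $[A]$, where $A$ is saturated. There is a relation
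$[A] = [A_1] + \dots + [A_m]$ for each semiorthogonal decomposition of $\Perf(A)$ whose components
are quasi-equivalent to the $\Perf(A_i)$. It is a commutative ring with $[A][B] = [A \otimes B]$.
We use the relations in the following form.

\begin{lemma}\label{sod}
Let $A,A_1,\dots,A_m$ be saturated and let $M_i \in \CK(A_i,A)$. Assume that the maps
$A_i \to \RHom_A(M_i,M_i)$ are quasi-isomorphisms, that $\RHom_A(M_j,M_i) = 0$ for $j > i$, and that
$\thick(\bigoplus M_i) = \Perf(A)$. Then $[A] = \sum [A_i]$.
\end{lemma}
\begin{proof}
The functors $- \otimes^{\mathbb{L}}_{A_i} M_i$ are fully faithful and have semiorthogonal thick images.
The triangulated subcategory generated by a semiorthogonal sequence of thick subcategories is thick,
so here it is the whole of $\Perf(A)$.
\end{proof}

In particular, the class of a triangular matrix DG-algebra as above is the sum of the classes of its
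diagonal entries.

We say that saturated DG-algebras $C$ and $D$ have {\sf isomorphic motives} if there are kernels
$\Phi \in \CK(C,D)$ and $\Psi \in \CK(D,C)$ such that
\begin{equation}\label{motive}
[\Phi\Psi] = [C] \ \text{ in } K_0(\CK(C,C)),
\qquad
[\Psi\Phi] = [D] \ \text{ in } K_0(\CK(D,D)).
\end{equation}
This relation is compatible with finite products and tensor products. So the differences
$[C] - [D] \in \Gamma$ of such pairs form an ideal $\FK \subset \Gamma$.

\begin{remark}
The ideal $\FK$ is the kernel of the homomorphism from $\Gamma$ to the Grothendieck ring of the
additive category of noncommutative Chow motives. Indeed, every element of $\Gamma$ has the form
$[C] - [D]$. It maps to zero if and only if the motives of $C$ and $D$ become isomorphic after adding
a third motive. The latter is a summand of the motive of a saturated DG-algebra, so it may be taken
to be such a motive.
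\end{remark}

\subsection{Dense subcategories}

A triangulated subcategory $\CS \subset \CT$ is {\sf dense} if every object of $\CT$ is a direct
summand of an object of $\CS$.

\begin{theorem}[\cite{Th}]\label{thomason}
Let $\CS$ be a dense subcategory of an essentially small triangulated category $\CT$. Then the map
$K_0(\CS) \to K_0(\CT)$ is injective, and an object of $\CT$ belongs to $\CS$ if and only if its class
lies in the image of this map.
\end{theorem}

\begin{theorem}[\cite{N}]\label{neeman}
Let $M$ and $P$ be compact objects of the derived category of a DG-algebra. If $M$ lies in the
localizing subcategory generated by $P$, then $M \in \thick(P)$.
\end{theorem}

\section{Nilpotent kernels}\label{defect}

\subsection{The defect}

Let $B$ be saturated. A kernel $X \in \CK(B,B)$ is {\sf nilpotent} if $X^n = 0$ for some $n$.
We represent $X$ by a cofibrant bimodule and form the tensor algebra
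$$
T_B(X) = B \oplus X \oplus (X \otimes_B X) \oplus \dots
$$
A cofibrant bimodule is h-flat on each side. So the summands represent the powers $X^j$, and up to
quasi-isomorphism $T_B(X)$ depends only on the isomorphism class of $X$.

\begin{lemma}
If $X$ is nilpotent, then $T = T_B(X)$ is saturated.
\end{lemma}
\begin{proof}
Only finitely many summands of $T$ have nonzero cohomology, and this cohomology is finite-dimensional.
There is a standard exact sequence of $T$-bimodules
$$
0 \to T \otimes_B X \otimes_B T \to T \otimes_B T \to T \to 0.
$$
Its first two terms are induced from the perfect $B$-bimodules $X$ and $B$, so all three are perfect.
\end{proof}

\begin{definition}
The {\sf defect} of a nilpotent kernel $X \in \CK(B,B)$ is
$\delta(X) = [T_B(X)] - [B] \in \Gamma$.
\end{definition}

\subsection{The trace property}

\begin{proposition}\label{trace}
Let $Y \in \CK(B,E)$ and $Z \in \CK(E,B)$, and assume that $YZ$ is nilpotent. Then $ZY$ is nilpotent
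and $\delta(YZ) = \delta(ZY)$. More precisely, there is a saturated DG-algebra $T$ with two
semiorthogonal decompositions
$$
\Perf(T) = \langle \Perf(E), \Perf(T_B(YZ)) \rangle = \langle \Perf(B), \Perf(T_E(ZY)) \rangle.
$$
\end{proposition}
\begin{proof}
We have $(ZY)^{n+1} = Z(YZ)^nY$, so $ZY$ is nilpotent. For the same reason $Y \oplus Z$ is a nilpotent
kernel over $B \times E$. Choose cofibrant models of $Y$ and $Z$ and put
$T = T_{B \times E}(Y \oplus Z)$. Let $e,e' \in T$ be the units of $B$ and $E$. Then
$eTe = T_B(Y \otimes_E Z)$, so
$$
\RHom_T(eT,eT) \cong T_B(YZ).
$$
Let $M$ be $E$ regarded as an $E$-$T$-bimodule through the projection $T \to B \times E \to E$.
There is an exact sequence of $E$-$T$-bimodules
$$
0 \to Z \otimes_B eT \to e'T \to M \to 0.
$$
Since $Z$ is a perfect $B$-module, the first term lies in $\thick(eT)$. Hence $M$ and $eT$ generate
$\Perf(T)$. Further, $\RHom_T(eT,M) = Me = 0$. Applying $\RHom_T(-,M)$ to the sequence we get
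$$
\RHom_T(M,M) \cong \RHom_T(e'T,M) = E,
$$
and this isomorphism is inverse to the map given by the left action of $E$. Lemma~\ref{sod} gives the
first decomposition, and the second follows by symmetry. Thus
$[E] + [T_B(YZ)] = [B] + [T_E(ZY)]$.
\end{proof}

For a nilpotent kernel $X$ we put $X^+ = \bigoplus_{j \ge 1} X^j$. This is a finite sum.

\begin{corollary}\label{sum}
Let $X,U \in \CK(B,B)$ and assume that $X \oplus U$ is nilpotent. Then
$$
\delta(X \oplus U) = \delta(X) + \delta(U) + \delta(X^+U \oplus U^+X^+U).
$$
\end{corollary}
\begin{proof}
All sufficiently long words in $X$ and $U$ vanish, so all the kernels whose defects appear below are
nilpotent. Choose cofibrant models and put $T = T_B(X)$. Grouping words by the number of letters $U$
gives an isomorphism of DG-algebras
$$
T_B(X \oplus U) \cong T_T(T \otimes_B U \otimes_B T).
$$
Apply Proposition~\ref{trace} to $Y = T \otimes_B U \in \CK(T,B)$ and $Z = T \in \CK(B,T)$.
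Since $ZY = U \oplus X^+U$, we obtain
$$
\delta(X \oplus U) = \delta(X) + \delta(U \oplus X^+U).
$$
Now apply this same formula to the pair $(U,X^+U)$ in place of $(X,U)$.
\end{proof}

\section{Factorization of kernels}\label{factor}

Let $B$ be saturated, let $\CI$ be a thick subcategory of perfect left $B$-modules, and let $\CJ$ be a
thick subcategory of perfect right $B$-modules. We denote by
$$
\CI \boxtimes \CJ \subset \CK(B,B)
$$
the triangulated subcategory generated by the kernels $F \otimes G$ with $F \in \CI$ and $G \in \CJ$.
We do {\em not} close it under direct summands.

\begin{lemma}\label{summand}
Let $X \in \CK(B,B)$ lie in $\CI$ as a left module and in $\CJ$ as a right module. Then $X$ is a direct
summand of an object of $\CI \boxtimes \CJ$.
\end{lemma}
\begin{proof}
Let $F$ and $G$ be cofibrant resolutions of $X$ as a left and as a right $B$-module. Put
$R = \End_B(F)^\opp$ and $R' = \End_B(G)$. The evaluation map
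$F \otimes^{\mathbb{L}}_R \Hom_B(F,M) \to M$ is a quasi-isomorphism for $M = F$, and so for every left
module $M \in \thick(F)$. Taking $M = X$ we get an isomorphism of $B$-bimodules
$$
X \cong F \otimes^{\mathbb{L}}_R X_1, \qquad X_1 = \Hom_B(F,X).
$$
Since $F$ is perfect, $X_1$ lies in $\thick(G)$ as a right $B$-module. So the same argument on the other
side gives $X_1 \cong X_2 \otimes^{\mathbb{L}}_{R'} G$ for the $R$-$R'$-bimodule $X_2 = \Hom_B(G,X_1)$.
Thus
$$
X \cong F \otimes^{\mathbb{L}}_R X_2 \otimes^{\mathbb{L}}_{R'} G.
$$
Every $R$-$R'$-bimodule lies in the localizing subcategory generated by $R \otimes R'$. Therefore $X$
lies in the localizing subcategory generated by $F \otimes G$. Both $X$ and $F \otimes G$ are compact,
so $X \in \thick(F \otimes G)$ by Theorem~\ref{neeman}.
\end{proof}

The objects of $\CI \boxtimes \CJ$ itself factor through categories with full exceptional collections.
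We need this simultaneously for the three terms of a triangle.

\begin{proposition}\label{factorization}
Let $X_1 \to X_2 \to X_3$ be a distinguished triangle in $\CI \boxtimes \CJ$. Then there are a saturated
DG-algebra $E$, a kernel $Y \in \CK(B,E)$ and a distinguished triangle $Z_1 \to Z_2 \to Z_3$ in $\CK(E,B)$
such that
\begin{enumerate}
\item $\Perf(E)$ has a full exceptional collection;
\item $YZ_i \cong X_i$ for $i = 1,2,3$;
\item $Y$ lies in $\CI$ as a left $B$-module, and each $Z_i$ lies in $\CJ$ as a right $B$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
For cofibrant $F,F' \in \CI$ and $G,G' \in \CJ$ the map
$$
\Hom_B(F,F') \otimes \Hom_B(G,G') \to \Hom_{B\text{-}B}(F \otimes G,F' \otimes G')
$$
is a quasi-isomorphism, because $F$ and $G$ are perfect. Hence $\CI \boxtimes \CJ$ is the homotopy category
of one-sided twisted complexes~\cite{BK} over the tensor product of the DG-categories of such modules.
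We represent $X_2$ as the cone of a closed morphism $X_3[-1] \to X_1$ of twisted complexes. Then $X_2$ is
a twisted complex with terms $F_a \otimes G_a$, $1 \le a \le m$, whose twisting differential decreases the
index $a$. For some $l$ the terms with $a \le l$ form $X_1$, and the others form the quotient $X_3$.
Here the shifts are absorbed into the $F_a$, and zero terms are omitted.

Put $F = \bigoplus F_a$, $G = \bigoplus G_a$, $R = \End_B(F)^\opp$ and $R' = \End_B(G)$. Let $f_a \in R$ and
$g_a \in R'$ be the projectors onto the summands. Then $X_2 = F \otimes_R M \otimes_{R'} G$, where
$$
M = \bigoplus_{a=1}^m Rf_a \otimes g_aR',
\qquad
d(f_a \otimes g_a) \in \bigoplus_{b < a} f_aRf_b \otimes g_bR'g_a.
$$
Consider the DG-subalgebra
$$
E = \bigoplus_a \kk f_a \ \oplus\ \bigoplus_{a > b} f_aRf_b \ \subset\ R.
$$
It is triangular, its diagonal entries are $\kk$, and its cohomology is finite-dimensional. So it is
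saturated and satisfies~(1). The formula for the differential shows that
$$
M_2 = \bigoplus_{a=1}^m Ef_a \otimes g_aR' \ \subset\ M
$$
is a DG $E$-$R'$-subbimodule. Let $M_1 \subset M_2$ be the subbimodule formed by the terms with $a \le l$,
and let $M_3 = M_2/M_1$. Define
$$
Y = F, \qquad Z_i = M_i \otimes_{R'} G,
$$
where $E$ acts on $F$ through $R$. The $Z_i$ form a short exact sequence, and each of them has a finite
filtration with factors $Ef_a \otimes G_a$. This gives the triangle and property~(3), since $Ef_a$ has
finite-dimensional cohomology. It also shows that $Z_i$ is h-flat over $E$. Finally,
$$
Y \otimes_E Z_2 = \bigoplus_a F_a \otimes G_a = F \otimes_R M \otimes_{R'} G
$$
with the same differential, and this identification respects the terms with $a \le l$. This proves~(2).
\end{proof}

\section{Invariance of the defect}\label{invariance}

\subsection{Nilpotent categories of kernels}

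\begin{definition}
A thick subcategory $\CN \subset \CK(B,B)$ is {\sf nilpotent of index at most $n$} if it is closed under
convolution and the convolution of any $n$ of its objects is zero.
\end{definition}

Convolution is exact in each variable. So it suffices to check both conditions on a set of objects
generating $\CN$ as a thick subcategory.

\begin{theorem}\label{k0}
Let $B$ be saturated and let $\CN \subset \CK(B,B)$ be a nilpotent subcategory. Then the defect of a kernel
$X \in \CN$ depends only on its class in $K_0(\CN)$.
\end{theorem}
\begin{proof}
We use induction on the index $n$, for all $B$ and $\CN$ at once. For $n = 1$ we have $\CN = 0$.
Let $n \ge 2$.

{\em Step 1: direct sums.} Let $\CN_2 \subset \CN$ be the thick subcategory generated by the convolutions of
two objects of $\CN$. It is nilpotent of index at most $\lceil n/2 \rceil \le n-1$. For $X,U \in \CN$ the kernel
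$X^+U \oplus U^+X^+U$ is a direct sum of words containing both $X$ and $U$. So it lies in $\CN_2$, and its class
in $K_0(\CN_2)$ is determined by $[X],[U] \in K_0(\CN)$. This class is zero if $[X] = 0$ or $[U] = 0$.
By Corollary~\ref{sum} and the induction hypothesis we have
\begin{equation}\label{cross}
\delta(X \oplus U) = \delta(X) + \delta(U) + c([X],[U])
\end{equation}
for a function $c$ which vanishes when either of its arguments does.

{\em Step 2: triangles.} Let $\CN^0 \subset \CN$ be the subcategory of objects whose class in $K_0(\CN)$ is zero.
We claim that for each distinguished triangle $X_1 \to X_2 \to X_3$ in $\CN^0$
\begin{equation}\label{additive}
\delta(X_2) = \delta(X_1) + \delta(X_3).
\end{equation}
Let $\CI$ and $\CJ$ be the thick subcategories generated by the left and by the right $B$-modules underlying
the objects of $\CN$. By Lemma~\ref{summand}, $\CN$ is contained in the thick closure of $\CI \boxtimes \CJ$.
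The classes of the $X_i$ vanish in the Grothendieck group of this closure, so $X_i \in \CI \boxtimes \CJ$ by
Theorem~\ref{thomason}. Choose $E$, $Y$ and $Z_i$ as in Proposition~\ref{factorization}.

Let $\CN' \subset \CK(E,E)$ be the thick subcategory generated by the kernels $Z_iY$ and $Z_iPY$, where
$i = 1,2,3$ and $P \in \CN$. It is closed under convolution, because $YZ_j \cong X_j \in \CN$. For the same
reason a convolution of $n-1$ generators has the form $Z_iQY$, where $Q$ is a convolution of at least $n-2$
objects of $\CN$ (the empty convolution being $B$). For any $P,P' \in \CN$ we have $PQP' = 0$. This vanishing
depends only on the right module underlying $P$ and on the left module underlying $P'$. It follows that
$$
G \otimes^{\mathbb{L}}_B Q \otimes^{\mathbb{L}}_B F = 0
\qquad\text{for all $G \in \CJ$ and $F \in \CI$.}
$$
In particular $Z_iQY = 0$. So $\CN'$ is nilpotent of index at most $n-1$.

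The kernels $Z_2Y$ and $(Z_1 \oplus Z_3)Y$ have the same class in $K_0(\CN')$. Proposition~\ref{trace} and the
induction hypothesis give
$$
\delta(X_2) = \delta(Z_2Y) = \delta((Z_1 \oplus Z_3)Y) = \delta(X_1 \oplus X_3).
$$
Together with~\eqref{cross} this proves~\eqref{additive}.

{\em Step 3: conclusion.} By~\eqref{additive} the defect defines a homomorphism $K_0(\CN^0) \to \Gamma$.
The subcategory $\CN^0$ is dense in $\CN$, since it contains $X \oplus X[1]$ for each $X \in \CN$.
So the map $K_0(\CN^0) \to K_0(\CN)$ is injective by Theorem~\ref{thomason}. This map is also zero.
Hence $K_0(\CN^0) = 0$, and $\delta$ vanishes on $\CN^0$.

Now let $X,X' \in \CN$ have the same class $x$. Then $X \oplus X[1]$ and $X' \oplus X[1]$ lie in $\CN^0$.
By~\eqref{cross} both $\delta(X)$ and $\delta(X')$ are equal to $-\delta(X[1]) - c(x,-x)$.
\end{proof}

\subsection{Motives}

\begin{theorem}\label{annihilator}
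For every nilpotent kernel $X \in \CK(B,B)$ we have $\delta(X) \cdot \FK = 0$.
\end{theorem}
\begin{proof}
Let $C$ be saturated. The kernels $X^j \otimes \Theta$ with $j \ge 1$ and $\Theta \in \CK(C,C)$ generate a
nilpotent subcategory of $\CK(B \otimes C,B \otimes C)$, and $\Theta \mapsto X \otimes \Theta$ is an exact
functor to this subcategory. By Theorem~\ref{k0}, $\delta(X \otimes \Theta)$ depends only on the class of
$\Theta$ in $K_0(\CK(C,C))$. For the diagonal bimodule there is a quasi-isomorphism
$T_{B \otimes C}(X \otimes C) \cong T_B(X) \otimes C$, so
$$
\delta(X \otimes C) = \delta(X)[C].
$$
Now let $\Phi$ and $\Psi$ be as in~\eqref{motive}. Proposition~\ref{trace}, applied to $X \otimes \Phi$ and
$B \otimes \Psi$, gives the middle equality in
$$
\delta(X)[C] = \delta(X \otimes \Phi\Psi) = \delta(X \otimes \Psi\Phi) = \delta(X)[D].
$$
Thus $\delta(X)([C] - [D]) = 0$.
\end{proof}

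\section{Graded DG-algebras}\label{graded}

In this section $A = \bigoplus_{i \ge 0} A_i$ is a saturated DG-algebra with a weight grading. This means
that the $A_i$ are subcomplexes, $1 \in A_0$ and $A_iA_j \subset A_{i+j}$. We put $A_i = 0$ for $i < 0$.
Note that $A_i$ is acyclic for $i \gg 0$.

\subsection{Graded modules}

We work in the derived category of weight graded DG-modules over $A$. We put $M(r)_i = M_{i+r}$ and denote by
$\CG[a,b]$ the thick subcategory generated by the modules $A(-r)$ with $a \le r \le b$.

\begin{lemma}\label{window}
$(i)$ If $M \in \CG[a,b]$ and $M_a$ is acyclic, then $M \in \CG[a+1,b]$.

\noindent$(ii)$ If $M$ has finite-dimensional total cohomology and $M_i = 0$ for $i < 0$, then $M \in \CG[0,N]$
for some~$N$.

\noindent$(iii)$ The DG-algebra $A_0$ is saturated.
\end{lemma}
\begin{proof}
$(i)$ The exact functor $M \mapsto \Cone(M_a \otimes^{\mathbb{L}}_{A_0} A(-a) \to M)$ kills $A(-a)$ and fixes
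$A(-r)$ for $r > a$. So it takes $\CG[a,b]$ to $\CG[a+1,b]$. It also fixes every $M$ for which $M_a$ is acyclic.

$(ii)$ As an ungraded module $M$ is perfect, hence compact. The graded $\RHom$ is a functorial direct summand of
the ungraded one, so $M$ is compact as a graded module too. Therefore $M \in \CG[-N,N]$ for some $N$, and we
apply~$(i)$ repeatedly.

$(iii)$ The cohomology of $A_0$ is a summand of that of $A$. Apply~$(ii)$ to the diagonal bimodule, regarded as a
module over $A^\opp \otimes A$ graded by the total weight. Taking the weight zero components, we see that $A_0$ is
perfect over $A_0^\opp \otimes A_0$.
\end{proof}

Fix $N \ge 1$ such that the graded $A$-module $A_0 = A/A_{\ge 1}$ lies in $\CG[0,N]$. For $s \ge -N$ consider the
graded module
$$
L^s = A(s)_{\ge 0}, \qquad L^s_j = A_{s+j} \quad\text{for $j \ge 0$.}
$$

\begin{lemma}\label{tails}
We have $L^s \in \CG[0,N]$ for all $s \ge -N$.
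\end{lemma}
\begin{proof}
For $-N \le s \le 0$ we have $L^s = A(s)$. Assume that $L^s \in \CG[0,N]$, and consider the exact sequence
$$
0 \to L^{s+1}(-1) \to L^s \to A_s \to 0,
$$
where $A_s$ is placed in weight zero. By Lemma~\ref{window}$(iii)$, $A_s$ is a perfect $A_0$-module, so it lies in
$\CG[0,N]$. Hence so does $L^{s+1}(-1)$. By Lemma~\ref{window}$(i)$ the latter lies in $\CG[1,N]$, and therefore
$L^{s+1} \in \CG[0,N-1]$.
\end{proof}

\subsection{Linearization}

Let $T$ be the DG-algebra of matrices $(a_{ij})_{0 \le i,j \le N}$ over $A$ with $a_{ij} \in A_{\ge j-i}$.
It has a multiplicative grading
$$
T = \bigoplus_{m \ge 0} T_m,
\qquad
T_m = (A_{j-i+m})_{0 \le i,j \le N}.
$$
We denote the diagonal matrix units by $e_i$. The subalgebra $W = T_0$ is upper triangular with diagonal entries
$A_0$. So it is saturated and
\begin{equation}\label{classW}
[W] = (N+1)[A_0].
\end{equation}
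Let $X = T_1 \in \CK(W,W)$.

\begin{proposition}\label{linear}
The kernel $X$ is nilpotent, $T_W(X)$ is quasi-isomorphic to $T$, and
$$
\delta(X) = [A] - [A_0].
$$
\end{proposition}
\begin{proof}
For a graded $A$-module $M$ the row $(M_0,\dots,M_N)$ is a right $W$-module. Matrix multiplication gives a
morphism of exact functors
$$
(M_0,\dots,M_N) \otimes^{\mathbb{L}}_W T_1 \to (M_1,\dots,M_{N+1}).
$$
For $M = A(-r)$ with $0 \le r \le N$ this is the isomorphism $e_rW \otimes_W T_1 \to e_rT_1$. Hence it is an
isomorphism for all $M \in \CG[0,N]$. For $M = L^{m-i}$ the two rows are $e_iT_m$ and $e_iT_{m+1}$.
So Lemma~\ref{tails} shows that the multiplication
$$
T_m \otimes^{\mathbb{L}}_W T_1 \to T_{m+1}
$$
is a quasi-isomorphism for all $m \ge 0$. It follows that the homomorphism $T_W(X) \to T$ induced by a cofibrant
resolution of $X$ is a quasi-isomorphism. Since $T_m$ is acyclic for $m \gg 0$, the kernel $X$ is nilpotent.
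In particular, $T$ is saturated.

It remains to compute $[T]$. For $0 \le i < N$ the matrix unit $t_i$ in position $(i+1,i)$ belongs to $T$.
Left multiplication by $t_i$ is an injective map $e_iT \to e_{i+1}T$ of $A_0$-$T$-bimodules. Denote its cokernel by
$\Lambda_i$. The modules $e_NT,\Lambda_{N-1},\dots,\Lambda_0$ generate all the $e_iT$, and hence $\Perf(T)$.
We have $\RHom_T(e_NT,e_NT) = e_NTe_N = A$, and for any $T$-module $M$
$$
\RHom_T(\Lambda_i,M) \cong \Cone(Me_{i+1} \xrightarrow{\ t_i\ } Me_i)[-1].
$$
For $M = e_NT = (A,\dots,A)$ the map $t_i$ is the identity of $A$, so $\RHom_T(\Lambda_i,e_NT) = 0$.
For $M = \Lambda_l$ we have $Me_{i+1} = A_{i-l}$ and $Me_i = A_{i-l-1}$. So $\RHom_T(\Lambda_i,\Lambda_l) = 0$
for $i < l$, and the map $A_0 \to \RHom_T(\Lambda_i,\Lambda_i)$ is a quasi-isomorphism. By Lemma~\ref{sod}
$$
[T] = [A] + N[A_0].
$$
Subtracting~\eqref{classW} we get the formula for the defect.
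\end{proof}

\subsection{The Bia{\l}ynicki-Birula formula}

\begin{theorem}\label{main}
Let $A = \bigoplus_{i \ge 0} A_i$ be a weight graded saturated DG-algebra over a field. Then $A_0$ is saturated,
$$
[A] - [A_0] \in \FK
\qquad\text{and}\qquad
([A] - [A_0]) \cdot \FK = 0.
$$
In particular, the ideal of $\Gamma$ generated by all the differences $[A] - [A_0]$ has square zero.
\end{theorem}
\begin{proof}
In view of Lemma~\ref{window}, Proposition~\ref{linear} and Theorem~\ref{annihilator}, we only have to recall why
$A$ and $A_0$ have isomorphic motives. Take $\Phi = A \in \CK(A,A_0)$ and $\Psi = A_0 \in \CK(A_0,A)$.
Then $\Psi\Phi \cong A_0$. The kernel $\Phi\Psi$ is $A$ with the regular left action and with the right action
through $A \to A_0 \subset A$. Both $\Phi\Psi$ and the diagonal bimodule are filtered by the subbimodules
$A_{\ge i}$, which are acyclic for $i \gg 0$. The factors of the two filtrations are the same bimodules $A_i$.
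This gives~\eqref{motive}.
\end{proof}

\begin{corollary}
For every homomorphism $\mu$ from $\Gamma$ to a reduced ring we have $\mu([A]) = \mu([A_0])$.
\end{corollary}

\begin{corollary}\label{algebras}
Let $A$ be a nonnegatively graded finite-dimensional algebra of finite global dimension with $A_0 = \kk^n$.
Then $([A] - n)^2 = 0$. Moreover, let $B$ be any finite-dimensional algebra of finite global dimension with
semisimple quotient $\kk^m$, graded or not. Then
$$
[A \otimes B] = m[A] + n[B] - nm.
$$
\end{corollary}
\begin{proof}
Both algebras are saturated, because they have finite global dimension and separable semisimple quotients.
Lift $\kk^m$ to a subalgebra of $B$. The argument in the proof of Theorem~\ref{main}, with the filtration by the
powers of the radical, shows that $[B] - m \in \FK$. So $([A] - n)([B] - m) = 0$.
\end{proof}

\section{Examples of kernels with zero defect}\label{examples}

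\subsection{Hereditary algebras}

\begin{theorem}
Let $\kk$ be algebraically closed, let $H$ be the path algebra of a finite quiver without oriented cycles, and let
$X \in \CK(H,H)$ satisfy $X^2 = 0$. Then $\delta(X) = 0$. Moreover, $\Perf(T_H(X))$ is the orthogonal to an
exceptional collection in a saturated category which has a full exceptional collection.
\end{theorem}
\begin{proof}
Let $\CI$ and $\CJ$ be the thick subcategories generated by $X$ as a left and as a right module. Since $X^2 = 0$,
we have $G \otimes^{\mathbb{L}}_H F = 0$ for all $G \in \CJ$ and $F \in \CI$.

We claim that $\CI \boxtimes \CJ$ is thick. By~\cite{Br}, a thick subcategory of the bounded derived category of a
hereditary algebra consists of the complexes with cohomology in a wide subcategory, that is, a subcategory of modules
closed under kernels, cokernels and extensions. Let $F_\alpha$ and $G_\beta$ be the simple objects of the wide
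subcategories corresponding to $\CI$ and $\CJ$. The bimodules $F_\alpha \otimes G_\beta$ generate $\CI \boxtimes \CJ$
as a triangulated category. They have only scalar endomorphisms, and there are no nonzero maps between different ones.
By~\cite{R} the bimodules having a finite filtration with these factors form a wide subcategory. So
$\CI \boxtimes \CJ$ consists of the bounded complexes with cohomology in this subcategory, and hence is thick.

Now Lemma~\ref{summand} shows that $X \in \CI \boxtimes \CJ$. Proposition~\ref{factorization}, applied to the triangle
$0 \to X \to X$, gives $X \cong YZ$ with $ZY = 0$. By Proposition~\ref{trace}
$$
\Perf(T) = \langle \Perf(E), \Perf(T_H(X)) \rangle = \langle \Perf(H), \Perf(E) \rangle,
$$
and both $\Perf(H)$ and $\Perf(E)$ have full exceptional collections.
\end{proof}

If $X$ is an ordinary finite-dimensional bimodule, the assumption says that $\Tor^H_\bullet(X,X) = 0$, and $T_H(X)$ is
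quasi-isomorphic to the trivial extension algebra $H \oplus X$.

\subsection{Kernels with disjoint supports}

Let $V$ be a smooth projective variety, and choose a saturated DG-algebra $B$ with $\Perf(B) \cong \D^b(V)$.
By~\cite{To} kernels between such algebras correspond to objects of the derived categories of the products,
compatibly with convolution.

\begin{theorem}
Let $\kk$ have characteristic zero and let $V_1,V_2 \subset V$ be disjoint closed subsets. Then $\delta(X) = 0$ for
every $X \in \D^b(V \times V)$ supported on $V_1 \times V_2$.
\end{theorem}
\begin{proof}
These objects form a nilpotent subcategory $\CN$ of index at most $2$. By Corollary~\ref{sum} and Theorem~\ref{k0} the
defect is a homomorphism $K_0(\CN) \to \Gamma$. The group $K_0(\CN)$ is generated by the structure sheaves of the
integral closed subschemes of $V_1 \times V_2$. By resolution of singularities and induction on the dimension, it is
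also generated by the objects $(f_1,f_2)_*\mathcal{O}_M$, where $M$ is smooth and projective and $f_i : M \to V$ has
image in $V_i$. Such an object is the kernel of $f_{1*}f_2^*$. The kernel of $f_2^*f_{1*}$ is zero, since
$V_1 \cap V_2 = \varnothing$. So the defect of each generator vanishes by Proposition~\ref{trace}.
\end{proof}

\section{The vanishing problem}\label{problem}

We end with two questions which we were not able to answer.

\begin{question}
Is the defect of every nilpotent kernel equal to zero?
\end{question}

By Proposition~\ref{linear}, and because a tensor algebra is graded, this is equivalent to~\eqref{bb}.
Our argument stops at the direct summand in Lemma~\ref{summand}. A kernel of square zero has a class in the
Grothendieck group of the thick closure of $\CI \boxtimes \CJ$. By Theorem~\ref{thomason},
Proposition~\ref{factorization} applies to it precisely when this class is a combination of the classes
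$[F \otimes G]$. Theorem~\ref{main} shows that a negative answer would give a nonzero nilpotent element of $\Gamma$.

\begin{question}
Let $B$ be a finite-dimensional algebra of finite global dimension over an algebraically closed field, with $m$ simple
modules. Is $[B] = m$ in $\Gamma$?
\end{question}

A positive answer would imply the Cartan determinant conjecture for such algebras. Indeed, the determinant of the Euler
form on the numerical Grothendieck group is multiplicative in semiorthogonal decompositions~\cite{LSZ}. So it defines
a homomorphism from the additive group of $\Gamma$ to $\QQ^\times$, which sends $m$ to $1$ and $[B]$ to the Cartan
determinant of $B$. For positively graded algebras this determinant equals $1$ by a theorem of Wilson~\cite{W}.
Our results give no new cases of that conjecture.

\begin{thebibliography}{BLL}

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

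\bibitem[BK]{BK} A.~Bondal, M.~Kapranov, {\em Enhanced triangulated categories}, Mat. Sb. 181 (1990).

\bibitem[BLL]{BLL} A.~Bondal, M.~Larsen, V.~Lunts, {\em Grothendieck ring of pretriangulated categories}, Int. Math. Res. Not. (2004).

\bibitem[Br]{Br} K.~Br\"uning, {\em Thick subcategories of the derived category of a hereditary algebra}, Homology Homotopy Appl. 9 (2007).

\bibitem[E]{E} A.~Efimov, {\em Wall finiteness obstruction for DG categories}, preprint (2023).

\bibitem[Ha]{Ha} D.~Happel, {\em A family of algebras with two simple modules and Fibonacci projective dimensions}, Arch. Math. 57 (1991).

\bibitem[Hi]{Hi} G.~Higman, {\em The units of group-rings}, Proc. London Math. Soc. 46 (1940).

\bibitem[Ke]{Ke} B.~Keller, {\em Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).

\bibitem[Ku]{Ku} A.~Kuznetsov, {\em A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

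\bibitem[KL]{KL} A.~Kuznetsov, V.~Lunts, {\em Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem[LSZ]{LSZ} Y.~Liu, Y.~Shen, Z.~Zhang, {\em Cartan determinants in algebraic geometry}, arXiv:2609.29598.

\bibitem[LS]{LS} V.~Lunts, O.~Schn\"urer, {\em Smoothness of equivariant derived categories}, Proc. London Math. Soc. 108 (2014).

\bibitem[N]{N} A.~Neeman, {\em The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[O1]{O1} D.~Orlov, {\em Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020).

\bibitem[O2]{O2} D.~Orlov, {\em Smooth DG algebras and twisted tensor product}, arXiv:2305.19799.

\bibitem[R]{R} C.~M.~Ringel, {\em Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

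\bibitem[Ta]{Ta} G.~Tabuada, {\em A note on secondary $K$-theory}, Algebra Number Theory 10 (2016).

\bibitem[Th]{Th} R.~Thomason, {\em The classification of triangulated subcategories}, Compositio Math. 105 (1997).

\bibitem[To]{To} B.~To\"en, {\em The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[Wi]{Wi} R.~F.~Williams, {\em Classification of subshifts of finite type}, Ann. of Math. 98 (1973).

\bibitem[W]{W} G.~V.~Wilson, {\em The Cartan map on categories of graded modules}, J. Algebra 85 (1983).

\end{thebibliography}

\end{document}
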